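\documentclass[12pt]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\F}{\mathscr F}
\newcommand{\B}{\mathscr B}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\mean}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\To}{\longrightarrow}
\allowdisplaybreaks

\title{Kalton, Peck and Fourier almost meet Grothendieck}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an infinite compact abelian group. Cabello S\'anchez and Salguero-Alarc\'on proved that the Fourier transform turns certain Kalton-Peck maps into nontrivial sequences of $L_1(G)$-modules $0\To L_1\To Z\To C(G)\To 0$. We prove this for every nontrivial centralizer. We then show that, for $1\le q\le 2\le p\le\infty$, the natural map $\Ext_{L_1}(L_p,L_q)\To\Ext_{L_1}(C(G),L_1)$ is bijective if $q<2<p$, and neither injective nor surjective otherwise. The proof settles their question on a nonlinear Grothendieck theorem: every quasilinear map $C(S)\To M(T)$ factors, up to equivalence, through a quasilinear map $L_p\To L_q$ whenever $q<2<p$, but some do not come from any twisted Hilbert space.
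\end{abstract}

\maketitle

\section{Introduction}

Operators from a space of continuous functions to a space of measures always pass through a Hilbert space. On a compact abelian group $G$ this theorem of Grothendieck takes a very concrete form: the homomorphisms $C(G)\To L_1$ over the convolution algebra $L_1=L_1(G)$ are the bounded Fourier multipliers, and so they are the same as the homomorphisms $L_2\To L_2$. This paper determines what remains of these facts when homomorphisms are replaced by extensions.

Extensions of modules are described by the centralizers of Kalton \cite{k-comm}, the first examples being the maps of Kalton and Peck \cite{kp}. In \cite{cs}, Cabello S\'anchez and Salguero-Alarc\'on take an $\ell_\infty$-centralizer $\Omega$ on the space $\ell_2$ of the dual group and conjugate it by the Fourier transform. This gives $L_1$-centralizers $\mho^{pq}$ from $L_p$ to $L_q$ for $1\le q\le 2\le p\le\infty$. Their main result \cite[Theorem~3.4]{cs} is that these are nontrivial if $\Omega$ is the Kalton-Peck map of an unbounded, essentially concave function, and they conjecture that nontriviality of $\Omega$ suffices. The closest general result is that a nontrivial twisted Hilbert space stays nontrivial after pullback along a quotient map from $C(S)$ and pushout along an embedding into $L_1$; see \cite[proof of Theorem~5.1]{ccky} and \cite[Proposition~3.6]{cs}. It does not cover the inclusions $C(G)\To L_2\To L_1$. In the opposite direction, it is asked in \cite[Section~6.1]{cs} whether all quasilinear maps $C(S)\To M(T)$ come from twisted Hilbert spaces.

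We first prove the conjecture for all centralizers, with an estimate that is optimal up to absolute constants (Theorem~\ref{th:main}). It fails for general quasilinear maps, so the natural problem is to decide which extensions of $L_1$-modules survive the passage from $(p,q)$ to $(\infty,1)$, and which ones are obtained in this way. Theorem~\ref{th:ext} says that
$$
\Ext_{L_1}(L_p,L_q)=\Ext_{L_1}(C(G),L_1)\qquad(1\le q<2<p\le\infty)
$$
through the natural map, and that this map is neither injective nor surjective if $p=2$ or $q=2$.

The assertions on surjectivity contain the answer to the question above. Grothendieck's factorization holds for quasilinear maps, on arbitrary compact spaces, for all exponents $q<2<p$ (Theorem~\ref{th:fact}). It fails at the exponent $2$, even for $L_1$-centralizers and even if a Hilbert space is required on one side only (Theorem~\ref{th:counter}).

\section{Preliminaries}

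\subsection{Harmonic setup}
Scalars are complex and $p'$ is the exponent conjugate to $p$. We write $\Gamma$ for the dual of the compact abelian group $G$, $\F$ for the Fourier transform, $P$ for the span of $\Gamma$, and $L_p^0$ for $P$ with the norm of $L_p=L_p(G)$. In the first variable of $\Ext$, the symbol $L_\infty$ stands for $C(G)$. We put $f_y(x)=f(xy^{-1})$ and $\langle f,g\rangle=\int_G fg$.

For every finite $F\subset\Gamma$ and $\eps>0$ there is $k\in P$ with $\wh k=1$ on $F$ and $\|k\|_1\le 1+\eps$ \cite[2.6.8]{rudin}. If $\eps\le1$ and $F$ contains the spectrum of $f$, we call $k$ a \emph{local unit} for $f$. We also fix an invariant mean $\mean$ on the space of all bounded functions on $G$. On continuous functions it agrees with the Haar integral.

\subsection{Quasilinear maps and centralizers}
A \emph{triangle} in a seminormed space $X$ is a triple $\tau=(x_1,x_2,x_3)$ of points of the unit ball whose sum is zero. For a map $\Phi$ defined at these points we put $d\Phi(\tau)=\sum_i\Phi(x_i)$. If $\Phi:X\To Y$ is homogeneous, we set
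$$
\|\Phi\|=\sup_{\|x\|\le1}\|\Phi x\|,\qquad Q(\Phi)=\sup_\tau\|d\Phi(\tau)\|,\qquad \delta(\Phi)=\inf_{L\text{ linear}}\|\Phi-L\|,
$$
and we call $\Phi$ bounded, quasilinear or trivial when the respective quantity is finite. Note that $\|\Phi(x+y)-\Phi x-\Phi y\|\le Q(\Phi)(\|x\|+\|y\|)$, and that quasilinear maps on finite-dimensional normed spaces are bounded. Two maps are equivalent if their difference is trivial.

A quasilinear map between modules over a Banach algebra $A$ is an $A$-centralizer if $\|\Phi(ax)-a\Phi x\|\le C\|a\|\|x\|$. By \cite[Sections~2.4 and 2.5]{cs}, $\Ext_{L_1}(L_p,L_q)$ is the space of $L_1$-centralizers $L_p^0\To L_q$ modulo those at finite distance from a Fourier multiplier, bounded or not.

We use the following theorem of Kalton \cite{k} ($p<\infty$) and Kalton and Roberts \cite{kr} ($p=\infty$).
\begin{itemize}
\item[(K)] \emph{For $1<p\le\infty$ there is $K_p$ such that $\delta(\phi)\le K_pQ(\phi)$ for every scalar quasilinear map $\phi$ on a dense subspace of an $L_p(\mu)$ space (of a $C(S)$ space if $p=\infty$).}
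\end{itemize}
This also applies to $C(S)$ with an $L_p(\mu)$ seminorm: $\phi$ is linear on the null space, and one uses (K) on an algebraic complement.

\subsection{Quasibilinear forms}
It is convenient to treat domain and range symmetrically. A \emph{form} is a function $B:X\times Y\To\mathbb C$ that is homogeneous in each variable, and $\|B\|$ is its supremum in modulus on the product of the unit balls. It is \emph{quasibilinear} if $Q(B(\cdot,y))\le C\|y\|$ and $Q(B(x,\cdot))\le C\|x\|$, and $Q(B)$ is the least such $C$. It is \emph{trivial} if it is at finite distance from a bilinear form.

A map $\Phi$ from $X$ to the algebraic dual of $Y$ \emph{represents} $B$ if $B(x,y)-\langle\Phi x,y\rangle$ is a bounded form. If $Y$ is as in (K), then applying (K) to $B(x,\cdot)$, for one $x$ in each line, gives a homogeneous $\Phi$ that represents $B$ with error at most $CQ(B)$. The functionals $d\Phi(\tau)$ are then continuous, of norm at most $CQ(B)$.

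For $2\le p,r\le\infty$, let $\B(p,r)$ be the space of quasibilinear forms on $L_p^0\times L_r^0$ that are \emph{invariant}, that is, $B(f_y,g_y)=B(f,g)$.

\begin{lem}\label{lem:forms}
Let $q=r'$. Every $L_1$-centralizer $\Phi:L_p^0\To L_q$ represents some $B\in\B(p,r)$, and every $B\in\B(p,r)$ is represented by such a $\Phi$. Moreover, $B$ is trivial if and only if $\Phi$ is at finite distance from a multiplier.
\end{lem}

\begin{proof}
Here $\approx$ denotes equality up to a constant times the product of the norms of the variables. If $k$ is a local unit for $f$, then $\Phi(f_y)=\Phi(k_y*f)\approx(k*\Phi f)_y\approx(\Phi f)_y$. So $\Phi$ represents $B(f,g)=\mean_y\langle\Phi(f_y),g_y\rangle$.

Conversely, take $B\in\B(p,r)$, $a\in L_1$ and $f,g\in P$. By Carath\'eodory's theorem, $a$ has the same Fourier coefficients on any prescribed finite set as some finite sum $\sum c_i\delta_{y_i}$ with $\sum|c_i|\le\|a\|_1$. Writing $\check a(x)=a(x^{-1})$ and using (K) twice,
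$$
B(a*f,g)\approx\sum c_iB(f_{y_i},g)=\sum c_iB(f,g_{y_i^{-1}})\approx B(f,\check a*g).
$$
Hence a map $\Phi$ representing $B$, whose values are formal Fourier series, satisfies $\Phi(a*f)\approx a*\Phi f$ in the norm of $(L_r^0)^*$. Replacing $\Phi f$ by $k*\Phi f$, where $k$ is a local unit depending only on the spectrum of $f$, gives a polynomial-valued centralizer that represents $B$.

Finally, if $\beta$ is bilinear and $B-\beta$ is bounded, we can replace $\beta$ by $\mean_y\beta(f_y,g_y)$. The invariant bilinear forms are exactly those given by multipliers.
\end{proof}

Thus $\Ext_{L_1}(L_p,L_q)$ is $\B(p,q')$ modulo the trivial forms. The natural map
\begin{equation}\label{eq:natural}
\Ext_{L_1}(L_p,L_q)\To\Ext_{L_1}(C(G),L_1),
\end{equation}
given by pullback and pushout along the inclusions, is induced by $\B(p,q')\subset\B(\infty,\infty)$.

\section{Nontriviality of $L_1$-centralizers}

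\subsection{Centralizers coming from the dual group}
Given $\Omega:\ell_2^0(\Gamma)\To\ell_2(\Gamma)$, defined on the finitely supported functions, let $\mho=\F^{-1}\Omega\F$. We write $\mho^{pq}$ when this map is considered from $L_p^0$ to $L_q$.

\begin{thm}\label{th:main}
Let $G$ be a compact abelian group and let $\Omega:\ell_2^0(\Gamma)\To\ell_2(\Gamma)$ be an $\ell_\infty(\Gamma)$-centralizer. Let $\Delta$ be the larger of $Q(\Omega)$ and the centralizer constant. For $1\le q\le2\le p\le\infty$,
$$
\delta(\mho^{\infty1})\le\delta(\mho^{pq})\le\delta(\Omega)\le 7\,\delta(\mho^{\infty1})+17\Delta.
$$
In particular, $\mho^{pq}$ is trivial if and only if $\Omega$ is.
\end{thm}

The proof combines random signs and truncation, like the usual proofs of Grothendieck's inequality and of the theorem of de Leeuw, Kahane and Katznelson \cite{lkk}.

\begin{proof}
Only the last inequality needs proof. Suppose that $L$ is linear and $\|\mho^{\infty1}-L\|\le\delta$. Since $\|\mho(f_y)-(\mho f)_y\|_2\le\Delta\|f\|_2$, the multiplier $f\longmapsto\int_G(Lf_y)_{y^{-1}}\,dy$ is within $\delta+\Delta$ of $\mho^{\infty1}$. Subtracting it changes neither $\Delta$ nor $\delta(\Omega)$, so we may assume $\|\mho^{\infty1}\|\le\delta+\Delta$.

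Fix $k\in P$ with $\|k\|_1\le1$ and let $A$ be the norm of $f\longmapsto k*\mho f$ from $L_2^0$ to $L_2$. It is finite, because $\|k*\mho f-\mho(k*f)\|_2\le\Delta\|f\|_2$ and $k*P$ has finite dimension. Take a normalized $c\in\ell_2^0(\Gamma)$ and independent signs $\eps=(\eps_\gamma)$, and put $f=\F^{-1}(\eps c)$. Khintchine's inequalities give $\E\|f\|_4^4\le3$ and
$$
\|\wh k\,\Omega c\|_2\le\sqrt3\,\E\|\F^{-1}(\eps\wh k\,\Omega c)\|_1\le\sqrt3\,\big(\E\|k*\mho f\|_1+\Delta\big).
$$
Truncate $f$ at modulus $2$ and approximate the result uniformly by a polynomial. As $(t-2)_+\le t^2/8$, we obtain $f=g+h$ with $g,h\in P$, $\|g\|_\infty\le2$ and $\E\|h\|_2\le1/4$. Now
$$
\|k*\mho f\|_1\le2(\delta+\Delta)+A\|h\|_2+\Delta(2+\|h\|_2).
$$
Taking the supremum over $c$ we get $A\le\sqrt3\,(2\delta+\frac{21}4\Delta+\frac14A)$, so $A\le7\delta+17\Delta$. Letting $\wh k\to1$ pointwise gives the same bound for $\|\Omega\|$.
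\end{proof}

\begin{cor}\label{cor:kp}
Let $G$ be infinite and let $\Omega(c)=c\,\varphi(\log(\|c\|_2/|c|))$, where $\varphi:[0,\infty)\To\mathbb C$ is Lipschitz and $\varphi(0)=0$. Then $\mho^{pq}$ is trivial if and only if $\varphi$ is bounded.
\end{cor}

\begin{proof}
If $\varphi$ is bounded, so is $\Omega$. In general $\Omega$ vanishes on the unit vector basis, and averaging over signed sums of $n$ basis vectors gives, as in \cite{kp}, $2\delta(\Omega)\ge|\varphi(\log\sqrt n)|$.
\end{proof}

\subsection{Arbitrary $L_1$-centralizers}
We now drop the assumption that the centralizer comes from the dual group.

\begin{thm}\label{th:ext}
Let $G$ be an infinite compact abelian group and $1\le q\le2\le p\le\infty$.
\begin{itemize}
\item[(a)] If $q<2<p$, then the natural map \eqref{eq:natural} is an isomorphism.
\item[(b)] If $p=2$ or $q=2$, then it is neither injective nor surjective.
\end{itemize}
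\end{thm}

We deal here with injectivity. Surjectivity is treated in Sections~\ref{sec:fact} and~\ref{sec:counter}.

\begin{lem}\label{lem:inj}
Let $p>2$ and $r\ge2$. If $B\in\B(p,r)$ is bounded on $L_\infty^0\times L_r^0$, then it is bounded on $L_p^0\times L_r^0$.
\end{lem}

\begin{proof}
Assume $p<\infty$ and let $\Phi:L_p^0\To L_q$, $q=r'$, be a centralizer representing $B$. Fix $k\in P$ with $\|k\|_1\le1$. As before, $\Phi_kf=k*\Phi f$ has finite norm $A$ from $L_p^0$ to $L_q$. The constants below do not depend on $k$.

Let $\|f\|_p\le1$ and $N\ge1$. By truncation, $f=g+h$ with $g,h\in P$, $\|g\|_\infty\le N$, $\|h\|_p\le2$ and $\|h\|_2\le2N^{1-p/2}$. Put $Rf=N^{-1/2}\sum_{l\le N}\eps_lf_{y_l}$, with independent signs $\eps_l$ and independent uniform $y_l\in G$. Rosenthal's inequality \cite{ros}, applied at each point of $G$, gives
$$
(\E\|Rh\|_p^p)^{1/p}\le C_p\big(\|h\|_2+N^{1/p-1/2}\|h\|_p\big)\le\eta_N,
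$$
where $\eta_N\to0$ independently of $f$. Fix the $y_l$ so that $\E_\eps\|Rh\|_p\le\eta_N$. Since $L_q$ has cotype $2$, $\Phi$ commutes with translations up to a bounded error, and $\|Rg\|_\infty\le N^{3/2}$, we have
$$
\|\Phi_kf\|_q\le C\,\E_\eps\|R\Phi_kf\|_q\le C\,\E_\eps\big(\|\Phi_kRg\|_q+\|\Phi_kRh\|_q\big)+C_N\le C\eta_NA+C_N'.
$$
If $C\eta_N\le1/2$, then $A\le2C_N'$. Now let $k$ run through an approximate identity.
\end{proof}

\begin{lem}\label{lem:noninj}
If $G$ is infinite, there is $B\in\B(2,2)$ that is bounded on $L_\infty^0\times L_2^0$ and nontrivial on $L_2^0\times L_\infty^0$.
\end{lem}

\begin{proof}
The Kalton-Peck map $Kf=f\log(|f|/\|f\|_2)$, defined on bounded functions, is quasilinear for the $L_2$ norm \cite{kp,k-comm}. It commutes with translations, vanishes on $\Gamma$ and satisfies $\|Kf\|_2\le\|f\|_\infty$. Let $f_n=|A_n|^{-1/2}1_{A_n}$, where the measures $|A_n|>0$ tend to zero. A multiplier $u$ given by random signs satisfies $\|uf_n\|_1\le1$ and $\E\|uf_n\|_1\ge1/\sqrt3$. By Fatou's lemma we can fix $u$ with $\limsup_n\|uf_n\|_1>0$.

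Put $B(f,g)=\langle uKf,g\rangle$. If $B$ were trivial on $L_2^0\times L_\infty^0$, then $uK:L_2^0\To L_1$ would be at finite distance from a multiplier, which is bounded, as one sees by testing on characters. So $\|uKf\|_1\le C\|f\|_2$ for polynomials and, by bounded convergence, for all bounded $f$. This is impossible, since $uKf_n=\frac12\log(1/|A_n|)\,uf_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ext}: injectivity]
Let $p,r>2$ and let $B\in\B(p,r)$ be trivial in $\B(\infty,\infty)$. After subtracting an invariant bilinear form, $B$ is bounded on $L_\infty^0\times L_\infty^0$. By Lemma~\ref{lem:inj} it is bounded on $L_p^0\times L_\infty^0$. By the same lemma, applied to the transposed form, it is bounded on $L_p^0\times L_r^0$. In case (b), the form of Lemma~\ref{lem:noninj} or its transpose gives a nonzero element of the kernel.
\end{proof}

\section{Factorization of quasilinear maps}\label{sec:fact}

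Groups play no role in the next result. In this section constants depend only on the exponents.

\begin{thm}\label{th:fact}
Let $S,T$ be compact spaces, $2<p<\infty$ and $q=p'$.
\begin{itemize}
\item[(a)] Let $B$ be a quasibilinear form on $X\times Y$, where $X\subset C(S)$ and $Y\subset C(T)$ are dense subspaces. There are probabilities $\lambda$ on $S$ and $\mu$ on $T$ and a form $B'$ with $\|B-B'\|\le C_pQ(B)$ that is quasibilinear, with constant $C_pQ(B)$, for the seminorms of $L_p(\lambda)$ and $L_p(\mu)$.
\item[(b)] Every quasilinear map $C(S)\To M(T)$ is equivalent to a composition
$$
C(S)\xrightarrow{\ \text{inclusion}\ }L_p(\lambda)\xrightarrow{\ \text{quasilinear}\ }L_q(\mu)\xrightarrow{\ \text{inclusion}\ }M(T).
$$
\end{itemize}
\end{thm}

The plan is taken from the linear theory of Nikishin and Maurey \cite{maurey}: change of density, exhaustion and extrapolation. The new feature is that the map has to be corrected by a bounded map whenever the density changes. Our corrections are averages over random sums. A different use of random sums with quasilinear maps can be found in \cite{c-sch}.

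We work first in finite dimensions. If $\mu$ is a strictly positive probability on $\{1,\dots,n\}$ and $z\in\ell_1^n$, put $\|z\|_{s,\mu}=\|z/\mu\|_{L_s(\mu)}$. This is the dual norm of $L_{s'}(\mu)$, and it dominates $\|z\|_1$. Let $Q_{s,\mu}$ be the quasilinearity constant for this norm on the range. For a quasilinear $\Phi:X\To\ell_1^n$ define
$$
\omega_s(\Phi)=\inf_{F,\mu}\big(\|\Phi-F:X\To\ell_1^n\|+Q_{s,\mu}(F)\big)<\infty,
$$
where $F$ runs over the homogeneous maps.

\subsection{Change of density}

\begin{lem}\label{lem:density}
Let $X$ be a finite-dimensional $L_r$-space, $2\le r<\infty$, and let $1<s<q<2$. Then $\omega_q(\Phi)\le C\omega_s(\Phi)$ for every quasilinear $\Phi:X\To\ell_1^n$.
\end{lem}

\begin{proof}
It suffices to bound $\omega_q(\Phi)$ when $Q_{s,\mu}(\Phi)\le1$. We identify $\ell_1^n$ with $L_1(\mu)$.

\emph{Step 1: reductions.} We look for a probability density $g\ge1/2$ and a map $b$ from the unit ball of $X$ to $L_1(\mu)$ such that, for all triangles,
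\begin{equation}\label{eq:theta}
\Theta_\tau(b,g):=\sum_{i\le3}\|b(x_i)\|_1+\int|d(\Phi+b)(\tau)|^qg^{1-q}\,d\mu\le C.
\end{equation}
Let us see that this is enough. The map $F=\Phi+b$ satisfies $\|dF(\tau)\|\le C$ in the norm $\|\cdot\|_{q,g\mu}$. By averaging with an invariant mean we may assume $F(\zeta x)=\zeta F(x)$ for $|\zeta|=1$. For $\|x\|=1$ the function $e(t)=F(tx)-tF(x)$ is bounded on $[0,1]$. It satisfies $\|2e(t)-e(2t)\|\le C$ for $t\le1/2$ and $\|e(t)+e(1-t)\|\le C$ for all $t$, whence $\sup_t\|e(t)\|\le3C$. So the homogeneous map $x\longmapsto\|x\|F(x/\|x\|)$ gives the required bound on $\omega_q(\Phi)$.

By compactness it suffices to obtain \eqref{eq:theta} for a finite set of triangles, setting $b=0$ off their vertices. Each $\Theta_\tau$ is convex in $(b,g)$. By the minimax theorem it therefore suffices, given a finitely supported random triangle $\tau$, to find $(b,g)$ with $\E\Theta_\tau(b,g)\le C$. At the cost of a factor $12$, we assume that the law of $\tau$ is invariant under permutations of the vertices and under $\tau\mapsto-\tau$. The three vertices then have the same symmetric law.

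\emph{Step 2: a scalar estimate.} Let $\xi_1,\dots,\xi_N$ be independent copies of a finitely supported variable $\xi$, and let $H$ be a scalar random variable with $\E[H|\xi_l]=h(\xi_l)$ for all $l$. We claim that
\begin{equation}\label{eq:split}
h=u+v,\qquad\text{with}\qquad\|u\|_\infty+N\,\E|v(\xi)|\le C_s(\E|H|^s)^{1/s}.
\end{equation}
Indeed, if $|\phi|\le1$ and $\E|\phi(\xi)|\le1/N$, then $\E\exp\sum_l|\phi(\xi_l)|\le e^{e-1}$. H\"older's inequality gives $N|\E h(\xi)\phi(\xi)|=|\E H\sum_l\phi(\xi_l)|\le C_s(\E|H|^s)^{1/s}$, and \eqref{eq:split} follows by duality.

\emph{Step 3: the correction.} Let $\tau_l=(x_{l1},x_{l2},x_{l3})$ be independent copies of $\tau$. Put $Z_i=\sum_{l\le N}x_{li}$, let $Z'$ be an independent copy of $Z_1$, and define
$$
F_N(x)=\E\,\Phi\Big(x+\sum_{l=2}^Nx_{l1}\Big),\qquad H=\Phi(Z_1+Z')-\Phi Z_1-\Phi Z',\qquad H'=\sum_{i\le3}\Phi Z_i.
$$
Then $F_1=\Phi$. By the symmetries of $\tau$,
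$$
\E[H|x_{l1}]=(F_{2N}-F_N)(x_{l1}),\qquad \E[H'|\tau_l]=dF_N(\tau_l).
$$
Since $X$ has type $2$ and $Z_1+Z_2+Z_3=0$, both $\E\|H\|_s^s$ and $\E\|H'\|_s^s$ are at most $CN^{s/2}$. Take $N=2^j$, $j\ge0$, and apply \eqref{eq:split} in each of the $n$ coordinates. We get $F_{2^{j+1}}-F_{2^j}=u_j+v_j$ on the vertices and $dF_{2^j}=u_j'+v_j'$ on the triangles, together with functions $g_j\ge0$ such that $\int g_j\,d\mu\le C$ and, coordinatewise,
$$
|u_j|,\ |u_j'|\le2^{j/2}g_j,\qquad\qquad\E|v_j|,\ \E|v_j'|\le2^{-j/2}g_j.
$$
Choose $\eps>0$ with $q(\frac12+\eps)<1$, and put $b=\sum_jv_j$ and $\tilde g=1+\sum_j2^{-\eps j}g_j$. Then $\E\|b(x_i)\|_1\le C$ and $\int\tilde g\,d\mu\le C$. For every $j$,
$$
d(\Phi+b)=\Big(u_j'-\sum_{i<j}du_i\Big)+\Big(v_j'+\sum_{i\ge j}dv_i\Big).
$$
The modulus of the first bracket is at most $C2^{(1/2+\eps)j}\tilde g$, and the expected modulus of the second is at most $C2^{(-1/2+\eps)j}\tilde g$. By Markov's inequality, in each coordinate $|d(\Phi+b)|$ exceeds $2C2^{(1/2+\eps)j}\tilde g$ with probability at most $2^{-j}$. Hence $\E|d(\Phi+b)|^q\le C\tilde g^q$, and we can take $g=\frac12(1+\tilde g/\int\tilde g\,d\mu)$.
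\end{proof}

\subsection{Extrapolation}
Step 2 requires $s>1$. The next lemma allows us to reach $s=1$.

\begin{lem}\label{lem:extra}
For $1<q<2$ there is $s\in(1,q)$ with the following property. If $X$ is a finite-dimensional $L_r$-space, $2\le r\le\infty$, and $\Phi:X\To\ell_1^n$ is quasilinear, then
$$
\omega_s(\Phi)\le C\,Q(\Phi)^{1/4}\omega_q(\Phi)^{3/4}.
$$
\end{lem}

\begin{proof}
Assume $Q(\Phi)>0$ and write $\Phi=F+b$ with $\|b\|+Q_{q,\mu}(F)=A$. Let $N=\lceil A/Q(\Phi)\rceil$ and $R=N^{1+q'}$. As $Q(\Phi)\le3A$, we have $Q(\Phi)\le4A/N$. Starting from $g_0=RA\mu\in\ell_1^n$, choose successively $x_1,\dots,x_N$ in the unit ball so that $g_l=\max(g_{l-1},|b(x_l)|)$ satisfies
$$
\|g_l-g_{l-1}\|_1\ge\eta_{l-1}/2,\qquad\text{where}\qquad\eta_l=\sup_{\|x\|\le1}\big\|(|b(x)|-g_l)_+\big\|_1.
$$
The $\eta_l$ decrease, so $N\eta_N\le2\|g_N-g_0\|_1$.

The set $E=\{g_N>g_0\}$ satisfies $RA\mu(E)\le NA$, that is, $\mu(E)^{1/q'}\le1/N$. Split $E$ according to which $|b(x_l)|$ equals $g_N$. This gives disjointly supported $y_l$, with $|y_l|\le1_E$, such that the maps $\phi_l=\langle b(\cdot),y_l\rangle$ satisfy $\sum_l\phi_l(x_l)=\|g_N1_E\|_1$. By H\"older's inequality,
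$$
Q(\phi_l)\le Q(\Phi)+A\mu(E)^{1/q'}\le5A/N,
$$
so (K) provides $x_l^*\in X^*$ with $\|\phi_l-x_l^*\|\le CA/N$. Since $\sum_l|\phi_l(x)|\le A\|x\|$, we have $\|\sum_l\pm x_l^*\|\le CA$ for all signs. As $X^*$ has cotype $2$, it follows that $\sum_l\|x_l^*\|\le CA\sqrt N$. Therefore $\|g_N-g_0\|_1\le CA\sqrt N$ and $\eta_N\le CAN^{-1/2}$.

Let $b'(x)$ be $b(x)$ truncated coordinatewise at modulus $\|x\|g_N$, and put $F'=F+b'$ and $\mu'=g_N/\|g_N\|_1$. We have $\|g_N\|_1\le2RA$, so $\mu'\ge\mu/2$. Thus
$$
\|\Phi-F'\|\le CAN^{-1/2},\qquad Q_{1,\mu'}(F')\le CAN^{-1/2},\qquad Q_{q,\mu'}(F')\le CAN^{1+q'}.
$$
Take $1/s=1-\theta+\theta/q$, where $\theta>0$ is so small that $(1+q')\theta-(1-\theta)/2\le-1/4$. H\"older's inequality gives $Q_{s,\mu'}(F')\le CAN^{-1/4}$, and so $\omega_s(\Phi)\le CQ(\Phi)^{1/4}A^{3/4}$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:fact}]
Let $s$ be as in Lemma~\ref{lem:extra}. For $r<\infty$ the two lemmas give $\omega_q(\Phi)\le CQ(\Phi)^{1/4}\omega_q(\Phi)^{3/4}$, hence $\omega_q(\Phi)\le CQ(\Phi)$. By (K) this can be restated for forms on finite-dimensional spaces:
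\begin{itemize}
\item[$(\star)$] If $2\le r<\infty$, every quasibilinear form $B$ on $L_r(\lambda)\times\ell_\infty^n$ is within $CQ(B)$ of a form that is quasibilinear with constant $CQ(B)$ on $L_r(\lambda)\times L_p(\mu)$, for some $\mu$.
\end{itemize}
Now let $\Phi:\ell_\infty^m\To\ell_1^n$ be quasilinear and $B(x,y)=\langle\Phi x,y\rangle$. Let $A<\infty$ be the infimum of $\|B-B'\|+Q(B')$, where the first term is computed on $\ell_\infty^m\times\ell_\infty^n$, the second on $L_p(\lambda)\times L_p(\mu)$, and the infimum is over $B'$ and strictly positive probabilities $\lambda,\mu$. By (K), $\omega_q(\Phi)\le CA$.

On the other hand $A\le C\omega_s(\Phi)$. Indeed, the definition of $\omega_s$ approximates $B$ by a quasibilinear form on some $\ell_\infty^m\times L_{s'}(\mu_0)$. Applying $(\star)$ to its transpose gives a quasibilinear form on $L_p(\lambda)\times L_{s'}(\mu_0)$, hence on $L_p(\lambda)\times\ell_\infty^n$, and we apply $(\star)$ again. Lemma~\ref{lem:extra}, with $r=\infty$, now yields $A\le CQ(\Phi)^{1/4}A^{3/4}$, so $A\le CQ(\Phi)$. In view of (K), this proves (a) for finite $S$ and $T$.

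In general, each finite subset of $X$ lies in a subspace $X_0\subset X$ which is $2$-isomorphic to some $\ell_\infty^m$, and similarly for $Y$. Apply the finite case to $B$ on $X_0\times Y_0$. The coordinate functionals of $X_0$ extend to measures $\nu_i$ on $S$ of norm at most $2$, and
$$
\sum_i\lambda_i|\nu_i(f)|^p\le2^{p-1}\int|f|^p\,d\Big(\sum_i\lambda_i|\nu_i|\Big).
$$
So the conclusion of (a) holds on $X_0\times Y_0$, with probabilities on $S$ and $T$. Along an ultrafilter refining the order filter on the pairs $(X_0,Y_0)$, the forms converge pointwise and the probabilities converge weak*. The estimates pass to the limit.

For (b), apply (a) to $\langle\Phi f,g\rangle$ and let $\Psi$ represent $B'$ for the two $L_p$ seminorms. Then $\Psi-\Phi$ is bounded from $C(S)$ to $M(T)$, and $d\Psi(\tau)$ is bounded in $L_q(\mu)$ as $\tau$ runs over the triangles for the seminorm of $L_p(\lambda)$. In particular, $\Psi$ is linear on the null space of this seminorm. Subtract the linear map that agrees with $\Psi$ on the null space and on a Hamel basis of a complement. On that complement we obtain a quasilinear map from a dense subspace of $L_p(\lambda)$ to $L_q(\mu)$, whose composition with the inclusions is equivalent to $\Phi$. It has a quasilinear extension to $L_p(\lambda)$ by \cite[Theorem~3.1]{kp}.
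\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:ext}(a)]
Let $B\in\B(\infty,\infty)$ and $2<p<\infty$, and take $B',\lambda,\mu$ from Theorem~\ref{th:fact}. The form $B''(f,g)=\mean_yB'(f_y,g_y)$ is well defined, invariant and at finite distance from $B$. It belongs to $\B(p,p)$ because
$$
\int_G\|f_y\|_{L_p(\lambda)}\|g_y\|_{L_p(\mu)}\,dy\le\|f\|_p\|g\|_p.
$$
As $p>2$ is arbitrary, \eqref{eq:natural} is onto in all the cases of (a).
\end{proof}

\section{An extension that does not come from a Hilbert space}\label{sec:counter}

Let $B$ be a form on $X\times X$, where $X$ is a subspace of $C(S)$. Let $\kappa(B)$ be the infimum of those $A$ for which there are a probability $\lambda$ on $S$ and a form $B'$ with $\|B-B'\|\le A$ that is quasibilinear with constant $A$ for the seminorm of $L_2(\lambda)$ in the first variable and the sup norm in the second.

\begin{thm}\label{th:counter}
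For every infinite compact abelian group $G$ there is $B\in\B(\infty,\infty)$ with $\kappa(B)=\infty$. The corresponding sequence of $L_1$-modules $0\To L_1\To Z\To C(G)\To0$ is not a pullback of any sequence of Banach spaces $0\To L_1\To Z'\To\mathscr H\To0$ in which $\mathscr H$ is a Hilbert space.
\end{thm}

The second assertion follows from the first, since every operator $u:C(G)\To\mathscr H$ satisfies $\|uf\|\le C\|f\|_{L_2(\lambda)}$ for some probability $\lambda$, by the theorems of Grothendieck and Pietsch \cite{djt}. Also, $B$ and its transpose show that \eqref{eq:natural} is not onto for $p=2$ and for $q=2$, respectively. So Theorem~\ref{th:counter} completes the proof of Theorem~\ref{th:ext}.

The construction adds $M$ centralizers that act at very different scales. On bounded functions their failures of additivity are almost orthogonal, while on certain tall functions of $L_2$ they line up. Throughout this section $C$ and $O(\cdot)$ involve absolute constants only.

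\subsection{A functional that detects factorization}
Fix $M\ge1$. Put $n_m=8^m$ and $J_m=10n_m$ for $1\le m\le M$, and let $J_0=1$ and $N=2J_M$. Let $V=\Z_2^N\times\Z_2^N$, with points $v=(v',v'')$ and coordinates numbered $1,\dots,2N$. For $0\le t\le N$, a \emph{$t$-cell} is a subset of $V$ obtained by fixing all coordinates except $t+1,\dots,t+N$.

For $0\le m\le M$, let $\rho_m$ be the permutation of $\{1,\dots,N\}$ that reverses each of the consecutive blocks of length $J_m$, and define $\pi_m:V\To\Z_2^N$ by $\pi_m(v)=v'+v''\circ\rho_m$. On a $t$-cell, the $i$-th coordinate of $\pi_m$ is constant if $i\le t<\rho_m(i)$, and the other coordinates vary freely. Hence
\begin{equation}\label{eq:image}
|\pi_m(E)|=2^{N-\dist(t,J_m\Z)}\qquad\text{for every $t$-cell $E$}.
\end{equation}
Let $S=\{1,\dots,M\}\times\Z_2^N\times\Z_2^N$ with the uniform probability. For $v\in V$ and $1\le m\le M$ put
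\begin{align*}
u_{0,v}(j,\zeta,\xi)&=2^{N/2}\,1_{\{\zeta=\pi_0(v)\}}(-1)^{\xi\cdot v''},\\
u_{m,v}(j,\zeta,\xi)&=\sqrt M\,1_{\{j=m\}}\,2^{N/2}\,1_{\{\zeta=\pi_m(v)\}}(-1)^{\xi\cdot v''}.
\end{align*}
Both $(u_{0,v})_v$ and $(u_{m,v})_{m\ge1,v}$ are orthonormal systems. Write $U_mw=\sum_vw(v)u_{m,v}$. Let $\sigma_m(t)=(-1)^{\lfloor t/J_m\rfloor}$ for $0\le t<N$ and $\sigma_m(-1)=\sigma_m(N)=0$, and set
$$
W_t=M^{-1/2}\sum_{m=1}^M\sigma_m(t)U_m,\qquad\alpha_m(t)=\sigma_m(t-1)-\sigma_m(t).
$$
Let $w_t\in\ell_2(V)$ be the random vector that has independent symmetric entries $\pm2^{-N/2}$ on a uniformly chosen $t$-cell and vanishes elsewhere. Our test functions are
$$
x_t=(W_{t-1}-W_t)w_t=M^{-1/2}\sum_{m=1}^M\alpha_m(t)U_mw_t,\qquad z_t=U_0w_t.
$$
Note that $\alpha_m(t)=0$ unless $J_m$ divides $t$. When $J_m$ divides $t$, the map $\pi_m$ is a bijection from each $t$-cell onto $\Z_2^N$, by \eqref{eq:image}. Therefore $\|x_t\|_\infty\le2$ and $\|z_t\|_\infty=1$. Besides, each fibre of $\pi_m$ has $2^N$ points and $\E|w_t(v)|^2=2^{-2N}$, so
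\begin{equation}\label{eq:mean}
\E|W_sw_t|^2\le1\quad\text{at every point of $S$, for all $s$ and $t$}.
\end{equation}
For a form $B$ on $C(S)\times C(S)$ define
$$
\Lambda(B)=\frac1N\sum_{t=0}^N\E\,B(x_t,z_t).
$$

\begin{lem}\label{lem:test}
$|\Lambda(B)|\le C\kappa(B)$. In particular, $\Lambda$ vanishes on bilinear forms.
\end{lem}

\begin{proof}
Clearly $|\Lambda(B)|\le4\|B\|$. So it suffices to show that $\Lambda(B)=O(A)$ if $B$ is quasibilinear with constant $A$ on $L_2(\lambda)\times C(S)$. By \eqref{eq:mean}, $\E\|W_sw_t\|_{L_2(\lambda)}\le1$. Put $\beta(s,t)=\E B(W_sw_t,U_0w_t)$.

Given $t<N$, fix at random all coordinates of $V$ except $t+1,\dots,t+N+1$, and let $\tilde w$ have independent entries $\pm2^{-N/2}$ on the resulting set. This set is the union of two $t$-cells. Taking them in random order, we write $\tilde w=w+w'$, where $w$ and $w'$ are distributed as $w_t$ and $(w,w')$ has the same law as $(w,-w')$. Expand $B(W_t\tilde w,U_0\tilde w)$ in both variables. The cross terms have mean zero, so
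$$
\E B(W_t\tilde w,U_0\tilde w)=2\beta(t,t)+O(A).
$$
The same set is also the union of two $(t+1)$-cells. Hence $\beta(t,t+1)-\beta(t,t)=O(A)$. Since $W_{-1}=W_N=0$,
\begin{align*}
N\Lambda(B)&=\sum_{t=0}^N\big(\beta(t-1,t)-\beta(t,t)\big)+O(NA)\\
&=\sum_{t=0}^{N-1}\big(\beta(t,t+1)-\beta(t,t)\big)+O(NA)=O(NA).\qedhere
\end{align*}
\end{proof}

\subsection{The construction on a finite group}
If $\imath$ is an operator, we write $B\circ\imath$ for the form $B(\imath x,\imath z)$.

\begin{lem}\label{lem:finite}
Let $H$ be a finite abelian group with unit $e$, of large enough order depending on $M$. There are a linear isometry $\imath:C(S)\To C(H)$ and an invariant form $B$ on $C(H)\times C(H)$ such that $Q(B)\le C$,
$$
\Lambda(B\circ\imath)\ge\sqrt M/80,\qquad\text{and}\qquad|B(\imath x_t,(\imath z_t)_y)|\le1\quad\text{for all $t$ and all $y\ne e$}.
$$
\end{lem}

\begin{proof}
\emph{Step 1: coefficients.} Take $H_0\subset H$ of measure $\theta\ge1/2$ and a map $\phi:H_0\To S$ whose fibres have equal size. Put $\imath x=\eps\cdot(x\circ\phi)$ on $H_0$ and $\imath x=0$ elsewhere, where the signs $\eps:H_0\To\{\pm1\}$ are chosen so that
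\begin{equation}\label{eq:orth}
|\langle\imath x,(\imath z)_y\rangle|\le2^{-5N}\|x\|_2\|z\|_2\qquad(x,z\in C(S),\ y\ne e).
\end{equation}
Random signs do this if $|H|$ is large. Indeed, if $x,z$ are indicators of points, then $\langle\imath x,(\imath z)_y\rangle$ has mean zero and changes by at most $4/|H|$ when one sign changes. By the bounded differences inequality, its modulus exceeds $\eta$ with probability at most $2\exp(-\eta^2|H|/8)$. There are fewer than $|S|^2|H|$ such events.

Let $\psi_{m,v,y}=(\imath u_{m,v})_y$. By \eqref{eq:orth}, a family of at most $2^{5N}$ of these functions, either all with $m=0$ or all with $m\ge1$, has Gram matrix of norm at most $2$. For $f\in C(H)$ let $c(f)$ be the array $(\langle f,\psi_{m,v,y}\rangle)_{m\ge1,v,y}$. It follows that fewer than $2^{4N+1}$ of its entries exceed $2^{-2N}\|f\|_\infty$ in modulus. We keep only the large entries by setting
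$$
Rf=c(f)\,\chi\big(|c(f)|/\|f\|_\infty\big),\qquad\chi(r)=\min\big(1,(2+N^{-1}\log_2r)_+\big),
$$
and $R0=0$. We write $Rf=(R_mf)_{m\ge1}$, with $R_mf\in\ell_2(V\times H)$.

Let $(f_1,f_2,f_3)$ be a triangle in $C(H)$ and put $c_i=c(f_i)$. The union $D$ of the supports of the $Rf_i$ has at most $2^{5N}$ points, so $\|c_i1_D\|_2\le\sqrt2\|f_i\|_\infty$. Let $c^*=\max_i|c_i|$. Since $\sum_ic_i=0$ and $\chi$ is $N^{-1}$-Lipschitz as a function of $\log_2r$,
$$
\Big|\sum_iRf_i\Big|\le\frac1N\sum_i|c_i|\Big(\log_2\frac{c^*}{|c_i|}+\log_2\frac1{\|f_i\|_\infty}\Big)\le\frac1N\sum_i\Big(c^*+\frac{|c_i|}{\|f_i\|_\infty}\Big),
$$
where terms with $c_i=0$ are omitted. Using this on $D$ we get
\begin{equation}\label{eq:R}
\sum_i\|Rf_i\|_2^2\le6,\qquad\Big\|\sum_iRf_i\Big\|_2\le C/N.
\end{equation}
From now on a $t$-cell is a set $E\times\{y\}\subset V\times H$, with $E$ a $t$-cell of $V$. By \eqref{eq:image}, the orthogonal functions $\psi_{m,v,y}$ indexed by one $t$-cell live on a set of measure at most $2^{-\dist(t,J_m\Z)}$. Bessel's inequality gives
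\begin{equation}\label{eq:flat}
\|1_ER_mf\|_2^2\le2^{-\dist(t,J_m\Z)}\|f\|_\infty^2\qquad\text{for every $t$-cell $E$}.
\end{equation}

\emph{Step 2: the centralizers.} Let $\mathscr E_m$ be the family of $t$-cells with $\dist(t,2J_m\Z)\le J_m/2$, and let $\mathscr C_m$ be the convex hull of their indicators. For $w\in\ell_2(V\times H)$, let $a\in\mathscr C_m$ maximize $\sum|w|^2\log a$. (Centralizers obtained from such Lozanovskii factorizations are studied in \cite{k-diff}.) On $\supp w$ the maximizer is positive, and it is unique there by strict concavity. Differentiating along segments,
\begin{equation}\label{eq:opt}
\sum_{\supp w}|w|^2\,a'/a\le\|w\|_2^2\qquad(a'\in\mathscr C_m).
\end{equation}
We call $h=\log_2(1/a)$ the \emph{level} of $w$. Define
$$
\Omega_mw=w\,\varphi_m(h),\qquad\varphi_m(h)=\min\big(n_m,(h-2n_m)_+\big),
$$
and
$$
\Phi f=\sum_{m=1}^M\sum_{v,y}(\Omega_mR_mf)(v,y)\,\psi_{0,v,y},\qquad B(f,g)=\langle\Phi f,g\rangle.
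$$
The map $\Phi$ is homogeneous and commutes with translations, so $B$ is an invariant form.

\emph{Step 3: quasilinearity.} Fix a triangle $(f_1,f_2,f_3)$ in $C(H)$. By the bound on Gram matrices, it suffices to bound $\sum_m\sum_i\Omega_mR_mf_i$ in $\ell_2(V\times H)$. Put $r_m=(\sum_i|R_mf_i|^2)^{1/2}$, so that $\sum_m\|r_m\|_2^2\le6$. Relative to $\mathscr C_m$, let $a_m$ and $h_m$ be the maximizer and the level of $r_m$, and let $h_{mi}$ be the level of $R_mf_i$. Then
$$
\sum_i\Omega_mR_mf_i=D_m+\varphi_m(h_m)\sum_iR_mf_i,\qquad D_m=\sum_iR_mf_i\,\big(\varphi_m(h_{mi})-\varphi_m(h_m)\big).
$$
By \eqref{eq:R}, the second terms contribute at most $C\sum_mn_m/N\le C$ in total. It remains to bound $\sum_mD_m$.

Two applications of \eqref{eq:opt} give
$$
\sum|R_mf_i|^2\,2^{|h_{mi}-h_m|}\le2\|r_m\|_2^2.
$$
Let $A_m=\{n_m\le h_m\le4n_m\}\cap\supp r_m$. Outside $A_m$, the values $\varphi_m(h_{mi})$ and $\varphi_m(h_m)$ can differ only if $|h_{mi}-h_m|>n_m$. Consequently
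\begin{equation}\label{eq:D}
\|D_m\|_2\le C\|r_m\|_2,\qquad\|D_m1_{A_m^c}\|_2\le Cn_m2^{-n_m/2},\qquad|D_m|\le Cn_mr_m.
\end{equation}
The key point is that
\begin{equation}\label{eq:key}
\sum_{E\cap A_m}r_m^2\le6\cdot2^{-n_m}\qquad\text{for every cell $E$, whether in $\mathscr E_m$ or not}.
\end{equation}
For $E\in\mathscr E_m$ this follows from \eqref{eq:opt} with $a'=1_E$, because $a_m\le2^{-n_m}$ on $A_m$. Suppose that $E\notin\mathscr E_m$ is a $t$-cell, and let $E'\in\mathscr E_m$ be a $t'$-cell. The closed interval with ends $t,t'$ contains an integer $t''$ with $\dist(t'',J_m\Z)=J_m/2=5n_m$, and $E\cap E'$ is contained in a $t''$-cell. By \eqref{eq:flat}, $\sum_{E\cap E'}r_m^2\le3\cdot2^{-5n_m}$. Taking convex combinations, $\sum_Er_m^2a_m\le3\cdot2^{-5n_m}$. Since $a_m\ge2^{-4n_m}$ on $A_m$, we obtain \eqref{eq:key}.

If $l<m$, then $1_{A_l}\le2^{4n_l}a_l\le2^{n_m/2}a_l$, and $a_l$ is a convex combination of indicators of cells. So \eqref{eq:key} gives $\sum_{A_l\cap A_m}r_m^2\le6\cdot2^{-n_m/2}$. The sets $A_m\setminus\bigcup_{l<m}A_l$ are disjoint. Splitting each $D_m$ into its parts on and off the corresponding set and using \eqref{eq:D},
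$$
\Big\|\sum_mD_m\Big\|_2\le\Big(\sum_m\|D_m\|_2^2\Big)^{1/2}+C\sum_m\sqrt m\,n_m2^{-n_m/4}\le C.
$$
Thus $Q(B)\le C$.

\emph{Step 4: the test functions.} Regard $w_t$ as a vector on $V\times\{e\}$. The entries of $c(\imath x_t)$ with $y=e$ are $\theta M^{-1/2}\alpha_m(t)w_t(v)$. The nonzero ones have modulus at least $2^{-N}\|x_t\|_\infty$, so $R$ does not change them. The entries with $y\neq e$ are deleted, by \eqref{eq:orth}. Therefore
$$
\Phi(\imath x_t)=\imath\Big(\theta M^{-1/2}\sum_m\alpha_m(t)U_0\Omega_mw_t\Big).
$$
The function in brackets has $L_2$ norm at most $N$, so the last assertion of the lemma follows from \eqref{eq:orth}. Also
$$
B(\imath x_t,\imath z_t)=\theta^2M^{-1/2}\sum_m\alpha_m(t)\langle\Omega_mw_t,w_t\rangle.
$$
Let $E$ be the support of $w_t$. If $t$ is an even multiple of $J_m$, then $E\in\mathscr E_m$, the maximizer is $1_E$, and $\Omega_mw_t=0$. If $t$ is an odd multiple, then $\alpha_m(t)=2$ and $|E\cap E'|\le2^{-5n_m}|E|$ for all $E'\in\mathscr E_m$. So the maximizer has average at most $2^{-5n_m}$ on $E$, the level is at least $3n_m$ on at least half of $E$, and $\langle\Omega_mw_t,w_t\rangle\ge n_m/2$. There are $N/(2J_m)$ odd multiples of $J_m$ in $[0,N]$, whence
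\[
\Lambda(B\circ\imath)\ge\frac1{4\sqrt M}\sum_{m=1}^M\frac{n_m}{2J_m}=\frac{\sqrt M}{80}.\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:counter}]
We claim that for every $M$ there are $B_M\in\B(\infty,\infty)$ and a linear contraction $\imath_M:C(S)\To L_\infty^0$ such that
\begin{equation}\label{eq:BM}
Q(B_M)\le C,\qquad|\Lambda(B_M\circ\imath_M)|\ge\sqrt M/120-C.
\end{equation}
This property passes from a quotient of $G$ to $G$, by lifting the test functions and composing the form with the average over cosets. If $\Gamma$ is a torsion group, then $G$ has arbitrarily large finite quotients and Lemma~\ref{lem:finite} applies. Otherwise $G$ has $\T=\mathbb R/\Z$ as a quotient, and it remains to treat the circle.

Take $B$ and $\imath$ for $H=\Z_n$, with $n$ large. Identify $C(H)$ with the step functions on $n$ equal arcs, let $\Pi$ be the conditional expectation onto them, and put $B_M(f,g)=\mean_yB(\Pi f_y,\Pi g_y)$ for bounded $f,g$. If $f$ is a step function and $y=(j+s)/n$, with $j\in\Z$ and $0\le s<1$, then $\Pi f_y=(1-s)f_{j/n}+sf_{(j+1)/n}$. For $f=\imath x_t$ and $g=\imath z_t$, Lemma~\ref{lem:finite} gives
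$$
B(\Pi f_y,\Pi g_y)=\big((1-s)^2+s^2\big)B(f,g)+O(1),
$$
so $B_M(f,g)=\frac23B(f,g)+O(1)$. Now let $\imath_Mx=k*\imath x$, where $k$ is a Fej\'er kernel of high order. Since $\Pi$ is continuous on $L_1$, $B$ is bounded and $Q(B)\le C$, this changes the finitely many relevant values of $B_M$ by $O(1)$. This proves \eqref{eq:BM}.

Let $\B_0$ consist of the forms in $\B(\infty,\infty)$ that vanish on $\Gamma\times\Gamma$. On $\B_0$, each evaluation $B\longmapsto B(f,g)$ is bounded by a multiple of $Q(B)$. Hence $Q$ is a complete norm on $\B_0$ and the functionals $\Lambda_M(B)=\Lambda(B\circ\imath_M)$ are continuous. Subtracting from $B_M$ the bilinear form that agrees with it on $\Gamma\times\Gamma$, which is invariant, we may assume $B_M\in\B_0$. So $\|\Lambda_M\|\to\infty$, and the uniform boundedness principle gives $B\in\B_0$ with $\sup_M|\Lambda_M(B)|=\infty$.

Finally, $\kappa(B\circ\imath_M)\le\kappa(B)$, because $|\imath_Mx(y)|^2\le\int|x|^2\,d|\imath_M^*\delta_y|$ and $\|\imath_M^*\delta_y\|\le1$ for all $y\in G$. By Lemma~\ref{lem:test}, $\kappa(B)=\infty$.
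\end{proof}

\section{Miscellaneous remarks}

\subsection{The hypothesis of Theorem~\ref{th:main}}
One cannot replace ``centralizer'' by ``quasilinear map'' in Theorem~\ref{th:main}. With the notation of Lemma~\ref{lem:noninj}, the map $\Omega=\F uK\F^{-1}$ is nontrivial, while $\mho^{\infty1}$ is bounded. For centralizers, Theorems~\ref{th:main} and~\ref{th:counter} say that the construction of \cite{cs} embeds the classes of $\ell_\infty(\Gamma)$-centralizers on $\ell_2(\Gamma)$ as a proper subspace of $\Ext_{L_1}(C(G),L_1)$ whenever $G$ is infinite.

\subsection{Finite groups}
If $G$ has order $n$ and $\varphi(t)=t$, then Theorem~\ref{th:main} and the proof of Corollary~\ref{cor:kp} give $\delta(\mho^{\infty1})\ge\frac1{28}\log n-C$. The bound obtained for these maps $\ell_\infty^n\To\ell_1^n$ in \cite[Section~6.2]{cs} has order $\log\log n$. Thus they attain the order $\log n$ of the examples of Brudnyi and Kalton \cite{bk}.

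\subsection{Other exponents}
Our arguments use the type $2$ of $L_p$ and the cotype $2$ of $L_q$. They say nothing about the natural map \eqref{eq:natural} when $p<2$ or $q>2$.

\end{document}
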